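# Heavy-tailed self-normalized quadratic forms without off-diagonal negligibility, and the density of the α-heavy Marčenko–Pastur law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dong, Heiny and Yao found the limit law of a quadratic form in a heavy-tailed self-normalized vector when the off-diagonal part of the matrix is negligible. They deduced that the α-heavy Marčenko–Pastur law has no atoms on $(0,\infty)$. We strengthen both results. First, we remove the negligibility assumption and identify all limit laws under a moment bound with optimal exponent. Second, we derive a closed scalar equation for the α-heavy Marčenko–Pastur law. We show that on $(0,\infty)$ this law has a strictly positive $C^\infty$ density, which fails to be real-analytic exactly at the integers. We also determine its mass at zero and the exact asymptotics of the density at infinity.

## 1. Introduction

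Throughout, $0<\alpha<2$ and $\beta=\alpha/2$. The random variable $\xi$ is symmetric, and $\mathbb P(|\xi|>x)$ is regularly varying with index $-\alpha$. Let $X=(X_1,\dots,X_n)^\top$ consist of independent copies of $\xi$, and put $y=X/|X|$, with $0/0=0$. For a real symmetric random matrix $A_n=(a_{ij})$ independent of $y$, set
$$Q_n=y^\top A_ny,\qquad \nu_n=\frac1n\sum_i\delta_{a_{ii}}.$$
Hermitian matrices are covered by taking real parts. Let $Y$ be a $p\times n$ matrix whose rows are independent copies of $y^\top$, with $p/n\to\gamma\in(0,\infty)$. We write $\Rightarrow$ for convergence in distribution and $\mathbb C^+$ for the open upper half-plane.

### 1.1 Previous results

**Quadratic forms.** Dong, Heiny and Yao [1, Theorems 3.1 and 3.9, Corollary 3.3] assume that, almost surely, $\nu_n$ converges weakly to a deterministic $\nu$ and $|x|$ is uniformly integrable under $(\nu_n)$. They also assume $n^{-2}\mathbb E\sum_{i\ne j}a_{ij}^2\to0$. They prove that $Q_n\Rightarrow\mu_{\nu,\alpha}$, where
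$$\int\frac{\mu_{\nu,\alpha}(dx)}{x-z}=-\frac{\int(z-x)^{\beta-1}\nu(dx)}{\int(z-x)^{\beta}\nu(dx)},\qquad z\in\mathbb C^+. \tag{1}$$
They also show that $\mu_{\nu,\alpha}$ is absolutely continuous when $\nu$ is non-degenerate. The laws (1) are the generalized arcsine laws surveyed in [5]. Non-negligible off-diagonal parts are treated in [1] only through examples. For light-tailed variables and adjacency matrices, the limits of quadratic forms are classified in [6].

**The spectral law.** Heiny and Yao [2] proved that the spectral distribution of $YY^\top$ converges weakly in probability to a law $H=H_{\alpha,\gamma}$, which they described by its moments. In [1, Theorem 4.3 and Proposition 4.5], its Stieltjes transform is expressed through an unidentified random function, and $H$ is shown to have no atoms on $(0,\infty)$. Its support, absolute continuity and tail behavior are listed there as open. For $\gamma=1$, Heiny and Louvaris [3] have since described $H$ through an operator on a random tree, related to the one in [4]. To our knowledge, the three questions have remained open.

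### 1.2 New results on quadratic forms

Let $\Gamma_1<\Gamma_2<\cdots$ be the points of a unit-rate Poisson process on $(0,\infty)$, and let $(\varepsilon_i)$ be independent uniform signs. Put
$$S=\sum_i\Gamma_i^{-1/\beta},\qquad P_i=\Gamma_i^{-1/\beta}/S.$$

An *array* is a random real symmetric matrix $W=(W_{ij})_{i,j\ge1}$ whose law is invariant under simultaneous finite permutations of rows and columns. We take it independent of $(\Gamma,\varepsilon)$, and write $W^{[k]}$ for its upper-left $k\times k$ corner.

Let $W^n=(a_{\pi(i)\pi(j)})$, where $\pi$ is an independent uniform permutation. We write $A_n\to W$ if $(W^n)^{[k]}\Rightarrow W^{[k]}$ for every $k$. For adjacency matrices this is graphon convergence [10].

For an $n\times n$ matrix $A$, define
$$\mathcal N_q(A)=\frac1n\sum_i|a_{ii}|^{q/2}+\frac1{n(n-1)}\sum_{i\ne j}|a_{ij}|^q .$$
We call $(A_n)$ *$q$-tight* if $(\mathcal N_q(A_n))$ is tight. An array is $q$-tight if its sequence of corners is.

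**Theorem 1.** *Let $q\in(\alpha,2]$ and let $(A_n)$ be $q$-tight.*

**(a)** *Every subsequence has a further subsequence along which $A_n\to W$ for some $q$-tight array $W$. Whenever $A_n\to W$,*
$$Q_n\Rightarrow Q(W):=\lim_{k\to\infty}\sum_{i,j\le k}W_{ij}\,\varepsilon_i\varepsilon_j\sqrt{P_iP_j},$$
*where the limit in $k$ exists in probability. Every $q$-tight array arises from some $q$-tight sequence.*

**(b)** *Restricted to the event that $W$ is not a multiple of the identity, the law of $Q(W)$ is absolutely continuous.*

**(c)** *Suppose $\nu_n\to\nu$ weakly in probability, with $\nu$ deterministic. Then $Q_n\Rightarrow\mu_{\nu,\alpha}$ provided that*
$$n^{-2}\sum_{i\ne j}\min(1,|a_{ij}|)\to0\quad\text{in probability}. \tag{2}$$
*If $\int x_+\,d\nu<\infty$ or $\int x_-\,d\nu<\infty$, then (2) is also necessary.*

**(d)** *The convergence statements in (a) and (c) are false for $q=\alpha$.*

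The hypotheses of [1] imply $2$-tightness and (2), so the limit theorem of [1] is a special case of the sufficiency part of (c).

### 1.3 New results on the spectral law

Put $c_\beta=\sin(\pi\beta)/\pi$, and let
$$\rho(dv)=c_\beta v^{-\beta-1}(1-v)^{\beta-1}\mathbf 1_{(0,1)}(v)\,dv .$$
Then $v\rho(dv)$ is a probability measure. Define the entire function
$$\Phi(s)=\int_0^1(1-e^{-sv})\rho(dv)=s\,{}_1F_1(1-\beta;2;-s),$$
and write $\phi(u)=\Phi(iu)$ and $\kappa(\lambda)=-\Phi(-\lambda)$. Set
$$M(z,t)=i\int_0^\infty e^{iuz-t\phi(u)}du,\qquad \Psi(z,t)=1+\beta\int_0^\infty e^{iuz-t\phi(u)}\frac{\phi(u)}u\,du .$$

Let $\Sigma=\{t\ne0:-\pi\beta<\arg t<0\}$. Let $m(z)=\int(x-z)^{-1}\widetilde H(dx)$, where $\widetilde H=(1-\gamma)\delta_0+\gamma H$ is the limiting spectral law of $Y^\top Y$.

**Theorem 2.** *Let $0<\alpha<2$ and $\gamma>0$.*

**(a)** *For each $z\in\mathbb C^+\cup(0,\infty)$, the equation*
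$$t\,\Psi(z,t)=\gamma \tag{3}$$
*has exactly one solution $t(z)\in\Sigma$. On $\mathbb C^+$ we have $m(z)=M(z,t(z))$.*

**(b)** *We have*
$$H(dx)=(1-1/\gamma)_+\,\delta_0(dx)+h(x)\mathbf 1_{x>0}\,dx,\qquad h(x)=\frac{\operatorname{Im}M(x,t(x))}{\pi\gamma}.$$
*The density $h$ is $C^\infty$ and strictly positive on $(0,\infty)$. In particular, $\operatorname{supp}H=[0,\infty)$.*

**(c)** *The density $h$ is real-analytic at $x>0$ if and only if $x$ is not an integer.*

**(d)** *Let $\lambda_x$ solve $\gamma\kappa'(\lambda_x)=x$. As $x\to\infty$,*
$$h(x)\sim\frac{e^{\beta}}{\gamma\sqrt{2\pi x}}\exp\big(\gamma\kappa(\lambda_x)-x\lambda_x\big).$$
*In particular,*
$$\log h(x)=-x\Big(\log x+\beta\log\log x+\log\frac{\Gamma(1-\beta)}{\gamma}-1+o(1)\Big).$$

As $\alpha\downarrow0$, the law $H$ tends to a modified Poisson law [2]. Part (c) shows that each positive atom of that law leaves a singularity in $h$ for every $\alpha\in(0,2)$.

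### 1.4 Borrowed ideas and standard facts

Theorem 1 combines the series method of LePage, Woodroofe and Zinn [9] with the sampling description of graph limits [10]. The idea of closing a resolvent equation on a fractional moment comes from work on heavy-tailed matrices with independent entries [7, 8]. The use of holomorphic self-maps follows the theory of free subordination [11].

Choose $b_n$ with $n\mathbb P(|\xi|>b_n)\to1$. We use three standard facts [9, 12].

- **(R1)** The decreasing rearrangement of $(|X_i|/b_n)_{i\le n}$ converges in finite-dimensional distributions to $(\Gamma_i^{-1/\alpha})$.
- **(R2)** For $q>\alpha$ and $\epsilon>0$, $\;n\mathbb E[|\xi/b_n|^q;\,|\xi|\le\epsilon b_n]\to\alpha\epsilon^{q-\alpha}/(q-\alpha)$.
- **(R3)** $n(1-\mathbb Ee^{-s\xi^2/b_n^2})\to\Gamma(1-\beta)s^\beta$, locally uniformly in $s\ge0$.

By (R2), the convergence in (R1) holds in distribution in $\ell^q$ for every $q>\alpha$. In particular $|X|^2/b_n^2\Rightarrow S$. Also
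$$\mathbb Ee^{-sS}=e^{-\Gamma(1-\beta)s^\beta},\qquad \mathbb ES^{-\beta}=\frac1{\Gamma(\beta)}\int_0^\infty s^{\beta-1}\mathbb Ee^{-sS}ds=\frac{c_\beta}\beta. \tag{4}$$
The letters $c,C$ denote positive constants that may change from line to line.

## 2. Proof of Theorem 1

**(a)** For $2\le k\le n$ we have $\mathbb E[\mathcal N_q((W^n)^{[k]})\mid A_n]=\mathcal N_q(A_n)$. Hence
$$\mathbb P\big(\mathcal N_q((W^n)^{[k]})>R\big)\le\mathbb E\min(1,\mathcal N_q(A_n)/R),$$
which tends to $0$ as $R\to\infty$, uniformly in $n$ and $k$. A diagonal argument gives subsequential limits $W$, and these are $q$-tight by the portmanteau theorem. Conversely, a $q$-tight array $W$ is the limit of $A_n=W^{[n]}$.

Suppose $A_n\to W$. Let $Z_1\ge Z_2\ge\cdots$ be the ordered moduli of the coordinates of $y$, padded with zeros. Then $Z\Rightarrow(\sqrt{P_i})$ in $\ell^q$. By symmetry and exchangeability,
$$Q_n\overset d=\sum_{i,j\le n}W^n_{ij}\varepsilon_i\varepsilon_jZ_iZ_j, \tag{5}$$
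with $W^n$, $\varepsilon$ and $Z$ independent. Put
$$U_{n,k}=\sum_{i>k}|W^n_{ii}|Z_i^2,\qquad V_{n,k}=\sum_{i\ne j,\ \max(i,j)>k}(W^n_{ij})^2Z_i^2Z_j^2 .$$
Since $x\mapsto x^{q/2}$ is subadditive,
$$\mathbb E\big[U_{n,k}^{q/2}+V_{n,k}^{q/2}\,\big|\,A_n,Z\big]\le\mathcal N_q(A_n)\Big(1+2\sum_jZ_j^q\Big)\sum_{i>k}Z_i^q. \tag{6}$$

Taking $k=0$ shows that $U_{n,0}+V_{n,0}$ is tight. Pass to the limit in its finite partial sums and use monotonicity. This gives
$$\sum_i|W_{ii}|P_i+\sum_{i\ne j}W_{ij}^2P_iP_j<\infty\quad\text{a.s.}$$
Thus the diagonal part $Q^{\rm d}=\sum_iW_{ii}P_i$ converges absolutely. Given $(W,\Gamma)$, the off-diagonal part converges in $L^2$, with mean zero and variance $2\sum_{i\ne j}W_{ij}^2P_iP_j$. So $Q(W)$ exists.

For fixed $k$, the part of (5) with $i,j\le k$ converges in distribution to the $k$-th partial sum of $Q(W)$. The remaining diagonal terms sum to at most $U_{n,k}$ in modulus. The remaining off-diagonal sum has second moment $2V_{n,k}$ given $(W^n,Z)$. By (6) and the convergence of $Z$ in $\ell^q$, both remainders tend to zero in probability as $n\to\infty$ and then $k\to\infty$. The approximation theorem [13, Theorem 3.2] gives $Q_n\Rightarrow Q(W)$.

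**(b)** Put $x_i=\varepsilon_i\Gamma_i^{-1/\alpha}$. Fix $k$, and condition on $W$ and $(x_j)_{j>k}$. Then $x=(x_1,\dots,x_k)$ has a density on $\mathbb R^k$, and
$$Q(W)=\frac{x^\top W^{[k]}x+b\cdot x+b'}{|x|^2+d},$$
where $b$, $b'$ and $d>0$ are fixed by the conditioning.

This real-analytic function of $x$ is non-constant unless $W^{[k]}$ is a multiple of the identity. A non-constant real-analytic function has non-zero gradient almost everywhere, so it maps absolutely continuous laws to absolutely continuous laws. Taking the union over $k$ proves (b).

**(c)** In every subsequential limit $W$, the $W_{ii}$ are independent with law $\nu$. By $q$-tightness, $\int|x|^{q/2}d\nu<\infty$.

The variable $Q^{\rm d}$ has law $\mu_{\nu,\alpha}$. For compactly supported $\nu$, this follows by comparing (a) with [1, Theorem 3.1] for diagonal matrices. For general $\nu$, truncate the $W_{ii}$ and use dominated convergence on both sides of (1).

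Condition (2) says that $W^n_{12}\to0$ in probability. Equivalently, every subsequential limit $W$ is diagonal. Sufficiency therefore follows from (a).

For necessity, suppose $Q_n\Rightarrow\mu_{\nu,\alpha}$. Replacing $A_n$ by $-A_n$ if needed, assume $\int x_+d\nu<\infty$. For any subsequential limit we have $Q(W)\overset d=Q^{\rm d}$. The function $\psi(x)=x+\sqrt{1+x^2}$ is strictly convex and satisfies $0<\psi(x)\le1+2x_+$. Hence
$$\mathbb E\psi(Q(W))=\mathbb E\psi(Q^{\rm d})<\infty .$$
Given $(W,\Gamma)$, the mean of $Q(W)$ is $Q^{\rm d}$. Equality in Jensen's inequality forces the conditional variance to vanish. So $W$ is diagonal.

**(d)** Take $\mathbb P(|\xi|>x)=x^{-\alpha}$ for $x\ge1$, and let
$$A_n=n^{2/\alpha}e_1e_1^\top\qquad\text{or}\qquad A_n=n^{2/\alpha}(e_1e_2^\top+e_2e_1^\top).$$
In both cases $\mathcal N_\alpha(A_n)\le4$, $A_n\to0$, $\nu_n\to\delta_0$, and (2) holds. However, $Q_n$ converges in distribution to $X_1^2/S$ or $2X_1X_2/S$ respectively, with $S$ independent of $X_1,X_2$. Thus both exponents in $\mathcal N_q$ are sharp. ∎

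## 3. The functions Φ, Ψ and M

### 3.1 Asymptotics of Φ

Let $U$ be Tricomi's confluent hypergeometric function. By [14, (13.2.39) and (13.2.41)], in the sector $-\pi/2<\arg s<3\pi/2$,
$$\Phi(s)=\Phi_0(s)-e^{-s}\Phi_1(s), \tag{7}$$
where
$$\Phi_0(s)=\frac{e^{i\pi(\beta-1)}s\,U(1-\beta,2,e^{-i\pi}s)}{\Gamma(1+\beta)},\qquad \Phi_1(s)=\frac{e^{i\pi\beta}s\,U(1+\beta,2,s)}{\Gamma(1-\beta)}.$$
We have $U(a,b,s)=s^{-a}(1+O(1/s))$ at infinity, uniformly in closed subsectors of $|\arg s|<3\pi/2$ [14, (13.7.3)]. Therefore, uniformly in closed subsectors of the sector in (7),
$$\Phi_0(s)=c_0s^\beta(1+O(1/s)),\qquad\Phi_1(s)=c_1s^{-\beta}(1+O(1/s)), \tag{8}$$
with $c_0=1/\Gamma(1+\beta)$ and $c_1\ne0$.

By Cauchy's estimates, (8) may be differentiated. It follows that $s\Phi'(s)/\Phi(s)\to\beta$ as $s\to+\infty$, and that
$$|\phi(u)/u|\le C(1+u)^{\beta-1}\quad(u>0),\qquad\int_0^\infty|(\phi(u)/u)'|\,du<\infty. \tag{9}$$
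From the definition of $\Phi$, we also have $\phi'(0)=i$ and $|\phi^{(j)}(u)|\le1$ for $j\ge1$ and real $u$.

Termwise integration of the series for $\Phi$, followed by analytic continuation in $\zeta$, gives
$$(1+1/\zeta)^\beta=1+\beta\int e^{-s\zeta}\,\Phi(s)\frac{ds}s. \tag{10}$$
The integral is over $(0,\infty)$ if $\operatorname{Re}\zeta>0$, and over $(0,i\infty)$ if $\operatorname{Im}\zeta<0$.

### 3.2 A Poisson representation

Let $\overline\Sigma$ be the closure of $\Sigma$ in $\mathbb C\setminus\{0\}$. Let $(r_j)$ be a Poisson process on $(0,\infty)$ with intensity $c_\beta r^{-\beta-1}dr$. For $t\ne0$ with $|\arg t|\le\pi\beta$, define
$$T_t=\sum_j\frac{r_j}{r_j+t^{-1/\beta}}.$$
The series converges absolutely almost surely, and is holomorphic in $|\arg t|<\pi\beta$. We have $\operatorname{Im}T_t<0$ for $t\in\Sigma$, and $T_t$ is real on the two boundary rays of $\Sigma$.

For $t>0$, the substitution $v=r/(r+t^{-1/\beta})$ gives
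$$t\Phi(s)=c_\beta\int_0^\infty\Big(1-e^{-sr/(r+t^{-1/\beta})}\Big)r^{-\beta-1}dr. \tag{11}$$
This extends to $|\arg t|<\pi\beta$ by analytic continuation. For $s=iu$ with $u>0$, it extends to $t\in\overline\Sigma$ by dominated convergence. Campbell's formula gives
$$\mathbb Ee^{-sT_t}=e^{-t\Phi(s)}\qquad(t>0,\ s\in\mathbb C;\ \text{ or }\ t\in\overline\Sigma,\ s=iu,\ u>0). \tag{12}$$

For $s=iu$ and $t\in\overline\Sigma$, the integrand in (11) has positive real part for almost every $r$. Together with (8), this shows that
$$g(u):=\min_{t\in\overline\Sigma,\ |t|=1}\operatorname{Re}(t\phi(u))>0\quad(u>0),\qquad g(u)\ge cu^\beta\quad(u\ge1). \tag{13}$$

Let $\Pi=\{t:\operatorname{Re}(te^{i\pi\beta/2})>0\}$, a half-plane containing $\overline\Sigma$. By (8), $|e^{-t\phi(u)}|\le Ce^{-cu^\beta}$ locally uniformly in $t\in\Pi$. So $M$ and $\Psi$ are holomorphic on $\mathbb C^+\times\Pi$, and all their derivatives extend continuously to real $z$. By (10), (12) and Fubini's theorem,
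$$M(z,t)=\mathbb E\frac1{T_t-z},\qquad\Psi(z,t)=\mathbb E\Big(1+\frac1{T_t-z}\Big)^\beta\qquad(z\in\mathbb C^+,\ t\in\overline\Sigma). \tag{14}$$

### 3.3 Stability and a priori bounds

**Lemma 3.** *Let $z\in\mathbb C^+\cup(0,\infty)$. The map $F_z(t)=\gamma/\Psi(z,t)$ sends $\overline\Sigma$ into $\Sigma$. It has at most one fixed point in $\overline\Sigma$, and $|F_z'|<1$ at such a point. Moreover, $\operatorname{Im}M(z,t)>0$ for $t\in\Sigma$.*

*Proof.* Put $\ell_0(\zeta)=\operatorname{Im}\zeta$ and $\ell_1(\zeta)=-\operatorname{Im}(e^{-i\pi\beta}\zeta)$. Both are positive exactly when $0<\arg\zeta<\pi\beta$. For the first claim we must show that both are positive at $\Psi(z,t)$.

If $T_t$ is real, it has a bounded continuous density by (12) and (13). So in all cases $T_t\ne z$ almost surely, and
$$J=\lim_{\eta\downarrow0}\big(1+(T_t-z-i\eta)^{-1}\big)^\beta$$
exists. By (14) and Fatou's lemma, $\ell_j(\Psi(z,t))\ge\mathbb E\ell_j(J)$, where $\ell_j(J)\ge0$.

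If $z\in\mathbb C^+$ or $t\in\Sigma$, both $\ell_j(J)$ are almost surely positive.

Otherwise $z=x>0$, and $T_t$ is an absolutely convergent real Poisson sum. Its jump intensity has support $[0,1]$ if $t>0$, and $(-\infty,0]\cup[1,\infty)$ if $\arg t=-\pi\beta$. The support of such a sum contains all finite sums of points in the support of its jump intensity. Here it therefore contains $[0,\infty)$. Now $\ell_0(J)>0$ on $\{x-1<T_t<x\}$ and $\ell_1(J)>0$ on $\{T_t>x\}$, and both events have positive probability. This proves $F_z(\overline\Sigma)\subset\Sigma$.

As $t$ tends to the boundary point $1$, $F_z(t)$ tends to the interior point $F_z(1)$. So $F_z$ is not an automorphism of $\Sigma$. Since $\Sigma$ is conformally a disc, the Schwarz lemma gives both claims about fixed points.

Finally, for $t\in\Sigma$, Fatou's lemma gives $\operatorname{Im}M(z,t)\ge\mathbb E\operatorname{Im}(T_t-z)^{-1}>0$. ∎

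**Lemma 4.** *There is $C=C(\alpha,\gamma)$ such that every solution $t\in\overline\Sigma$ of (3), with $\operatorname{Im}z\ge0$ and $z\ne0$, satisfies*
$$|t|\le C,\qquad|\gamma/t-1|\le C/|z|.$$

*Proof.* We have
$$|\Psi(z,t)-1|\le\beta\int_0^\infty e^{-|t|g(u)}|\phi(u)|\,\frac{du}u .$$
By (13) and dominated convergence, this tends to $0$ as $|t|\to\infty$. Thus (3) bounds $|t|$.

Next let $k(u)=e^{-t\phi(u)}\phi(u)/u$. Then $|k(0)|=1$ and $k(\infty)=0$. By (9) and (13),
$$\int_0^\infty|k'(u)|\,du\le C+C|t|\int_0^\infty u^{\beta-1}e^{-|t|g(u)}du\le C(1+|t|).$$
Integration by parts gives $|\Psi(z,t)-1|\le C(1+|t|)/|z|$, which proves the second bound. ∎

## 4. Derivation of the equation

Let $G(z)=(Y^\top Y-z)^{-1}$. By [2] and exchangeability of the columns, $\mathbb EG_{11}(z)\to m(z)$. The functions $\mathbb E(1+G_{11}(z))^\beta$ are holomorphic and locally uniformly bounded on $\mathbb C\setminus[0,\infty)$. By Montel's theorem, we may pass to a subsequence along which they converge to a holomorphic function $a(z)$.

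**Proposition 5.** *Let $w>0$ and $a=a(-w)\ge1$. Along this subsequence, $G_{11}(-w)\Rightarrow(w+T_{\gamma/a})^{-1}$.*

*Proof.* Write $G=G(-w)$, and let $(X_{ij})$ be the data matrix whose normalized rows form $Y$. Reordering rows does not change $G$, so assume $|X_{11}|\ge|X_{21}|\ge\cdots$. The vectors $x_i=(X_{i2},\dots,X_{in})^\top$ remain i.i.d. and independent of the first column.

*Step 1: truncating the first column.* Fix $k$. Replace $X_{i1}$ by $0$ for $i>k$ and normalize the rows again. Call the resulting matrix $Y'$ and its resolvent $G'$. Comparing rows gives
$$\|Y-Y'\|_F^2\le2\sum_{i>k}Y_{i1}^2 .$$
We have
$$G-G'=GY^\top(Y'-Y)G'+G(Y'-Y)^\top Y'G',$$
and $\|GY^\top\|,\|Y'G'\|\le1/(2\sqrt w)$. Hence
$$\|G-G'\|_F^2\le2w^{-3}\sum_{i>k}Y_{i1}^2. \tag{15}$$

The sum in (15) has expectation at most $p/n$. It also tends to $0$ in probability as $n\to\infty$ and then $k\to\infty$. Indeed, the number of $i$ with $|X_{i1}|>\epsilon b_n$ is tight for each $\epsilon>0$, while
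$$\mathbb E\sum_iY_{i1}^2\mathbf 1_{|X_{i1}|\le\epsilon b_n}=\frac pn\,\mathbb E\frac{\sum_jX_j^2\mathbf 1_{|X_j|\le\epsilon b_n}}{\sum_jX_j^2}.$$
The last ratio is at most $1$. By (R2) and $|X|^2/b_n^2\Rightarrow S>0$, its expectation tends to $0$ as $n\to\infty$ and then $\epsilon\to0$.

*Step 2: concentration.* Define the $(n-1)\times(n-1)$ matrix
$$K=\Big(w+\sum_{i>k}x_ix_i^\top/|x_i|^2\Big)^{-1}.$$
We claim that
$$\frac1n\sum_j(1+K_{jj})^\beta\to a\quad\text{in probability}. \tag{16}$$

Replacing one of the original independent rows changes $G$ by a matrix of rank at most $2$ and norm at most $1/w$. It therefore changes $n^{-1}\sum_j(1+G_{jj})^\beta$ by at most $2/(nw)$. By the Efron–Stein inequality, this average has variance $O(1/n)$. Its mean tends to $a$.

The matrix $G'-(w^{-1}\oplus K)$ has rank at most $k$ and norm at most $1/w$. With (15), this shows that $\|G-(w^{-1}\oplus K)\|_F$ is tight. The Cauchy–Schwarz inequality now gives (16).

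*Step 3: the first $k$ rows.* We claim that
$$b_n^{-2}\big(\delta_{ij}|x_i|^2+x_i^\top Kx_j\big)_{i,j\le k}\Rightarrow a^{1/\beta}\operatorname{diag}(S_1,\dots,S_k), \tag{17}$$
where the $S_i$ are independent copies of $S$.

Put $u_i=x_i/|x_i|$. For $i\le k$ these vectors are independent of $K$. By symmetry of the signs, $u_i^\top Ku_j$ for $i\ne j$ has second moment $O(n^{-2}\mathbb E\|K\|_F^2)=O(1/n)$. The same holds for the off-diagonal part of $u_i^\top Ku_i$. Since $|x_i|/b_n$ is tight, these terms are negligible.

The remaining terms are $b_n^{-2}\sum_j(1+K_{jj})(x_i)_j^2$ for $i\le k$. They are independent given $K$. By (R3) and (16), their conditional Laplace transforms converge in probability to $\exp(-\Gamma(1-\beta)as^\beta)$. With (4), this proves (17).

*Step 4: Schur complement.* Let $v=(X_{11},\dots,X_{k1})^\top$. With probability tending to one, $x_1,\dots,x_k$ are non-zero. The Schur complement and Woodbury formulas then give
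$$\frac1{G'_{11}}=w+v^\top\Big[\big(\delta_{ij}(v_i^2+|x_i|^2)+x_i^\top Kx_j\big)_{i,j\le k}\Big]^{-1}v .$$
The vector $v$ is independent of the matrix in (17). By (R1), $(v_i^2/b_n^2)_{i\le k}\Rightarrow((\gamma/\Gamma_i)^{1/\beta})_{i\le k}$. Therefore
$$\frac1{G'_{11}}\Rightarrow w+\sum_{i\le k}\frac{r_i}{r_i+(a/\gamma)^{1/\beta}},\qquad r_i=\Gamma_i^{-1/\beta}/S_i,$$
with $(S_i)$ independent of $(\Gamma_i)$. By the marking theorem and (4), $(r_i)$ is a Poisson process with intensity $\mathbb E[S^{-\beta}]\,\beta r^{-\beta-1}dr=c_\beta r^{-\beta-1}dr$. Let $k\to\infty$ and use Step 1. ∎

Put $t(z)=\gamma/a(z)$. Since $0<G_{11}(-w)\le1/w$, Proposition 5 gives, for $z<0$,
$$a(z)=\mathbb E\Big(1+\frac1{T_{t(z)}-z}\Big)^\beta,\qquad m(z)=\mathbb E\frac1{T_{t(z)}-z}. \tag{18}$$

The function $a$ is non-constant, since $a(-w)>1$ and $a(-w)\to1$ as $w\to\infty$. On $\mathbb C^+$ it takes values in the closed convex cone $\{0\le\arg\zeta\le\pi\beta\}$. By the open mapping theorem, its values lie in the interior. Hence $t(\mathbb C^+)\subset\Sigma$.

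On $\mathbb C^+$ we have $\operatorname{Im}T_{t(z)}<0$. Near the negative axis we have $\operatorname{Re}\,t(z)^{-1/\beta}>0$, and so $\operatorname{Re}T_{t(z)}>0$. The random functions in (18) are thus holomorphic, with deterministic local bounds, on the union of $\mathbb C^+$ and a neighborhood of $(-\infty,0)$. The identity theorem extends (18) to $\mathbb C^+$. By (14),
$$t(z)\Psi(z,t(z))=\gamma,\qquad m(z)=M(z,t(z))\qquad(z\in\mathbb C^+).$$

## 5. Proof of Theorem 2(a) and (b)

**The density.** Let $z\to x>0$ from $\mathbb C^+$. By Lemma 4, $t(z)$ stays in a compact subset of $\overline\Sigma$. Every limit point is a fixed point of $F_x$. By Lemma 3 this fixed point lies in $\Sigma$ and is unique; call it $t(x)$. Together with Section 4 and Lemma 3, this proves (a). The same compactness argument shows that $t$ is continuous on $\mathbb C^+\cup(0,\infty)$.

Since $F_x'(t(x))\ne1$, the implicit function theorem shows that $t$ is $C^\infty$ on $(0,\infty)$. So $m$ extends continuously to $(0,\infty)$, with smooth boundary values $M(x,t(x))$. By Stieltjes inversion, $\widetilde H$ has density $\operatorname{Im}M(x,t(x))/\pi$ there. This density is positive by Lemma 3.

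**The mass at zero.** Let $w>0$ and $t=t(-w)\in(0,\gamma)$. By (10), (12) and (18),
$$m(-w)=\int_0^\infty e^{-sw-t\Phi(s)}ds,\qquad \gamma-t=\int_0^\infty e^{-sw-t\Phi(s)}\,t\,\frac{\beta\Phi(s)}s\,ds. \tag{19}$$
Integration by parts in the first formula gives
$$1-wm(-w)=\int_0^\infty e^{-sw-t\Phi(s)}\,t\,\Phi'(s)\,ds. \tag{20}$$
Recall that $wm(-w)\to\widetilde H(\{0\})$ as $w\downarrow0$. Choose a sequence $w\downarrow0$ along which $t\to t_*\in[0,\gamma]$.

If $t_*>0$, then $m(-w)$ stays bounded, so $\widetilde H(\{0\})=0$.

If $t_*=0$, compare (20) with the second integral in (19). Any bounded $s$-interval contributes $o(1)$ to both. The ratio of their positive integrands is $s\Phi'(s)/(\beta\Phi(s))$, which tends to $1$ as $s\to\infty$. Hence the integrals have the same limit, and $1-\widetilde H(\{0\})=\gamma$.

Thus $\widetilde H(\{0\})\in\{0,1-\gamma\}$. By the definition of $\widetilde H$, also $\widetilde H(\{0\})\ge(1-\gamma)_+$. Therefore $\widetilde H(\{0\})=(1-\gamma)_+$, which means $H(\{0\})=(1-1/\gamma)_+$. ∎

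## 6. Proof of Theorem 2(c)

Define
$$L(z,t)=\int_0^{i\infty}\big(e^{sz-t\Phi(s)}-\mathbf 1_{|s|\le1}\big)\frac{ds}s+\frac{\gamma\log t-t}\beta .$$
Then $\partial_zL=M$ and $\partial_tL=(\gamma/t-\Psi)/\beta$. At $t=t(z)$, Lemma 3 gives
$$\partial_tL=0,\qquad\partial_t^2L=-\frac{\gamma}{\beta t^2}\big(1-F_z'(t)\big)\ne0. \tag{21}$$
In particular, $L(z,t(z))$ is a primitive of $m$ on $\mathbb C^+$.

### Step 1: isolating the singular term

Fix $x_0>0$ and put $t_0=t(x_0)$. By (7),
$$e^{sz-t\Phi(s)}=\sum_{j\ge0}e^{s(z-j)}E_j(s,t),\qquad E_j(s,t)=e^{-t\Phi_0(s)}\frac{(t\Phi_1(s))^j}{j!}.$$
For $\operatorname{Im}s\ge1$ and $t$ near $t_0$, (8) gives $\sum_j|E_j(s,t)|\le e^{C|s|^\beta}$.

Take $z\in\mathbb C^+$ near $x_0$, and consider the part of the integral in $L$ from $i$ to $i\infty$. For the terms with $j<x_0$, move the contour to $i-[0,\infty)$. For the terms with $j>x_0$, move it to $i+[0,\infty)$. These moves are valid because, in the respective quadrants,
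$$|e^{s(z-j)}|\le e^{-c|\operatorname{Re}s|-\operatorname{Im}s\operatorname{Im}z}.$$
The new integrals converge uniformly in a full complex neighborhood of $(x_0,t_0)$.

If $x_0$ is not an integer, $L$ therefore extends holomorphically to that neighborhood. By (21) and the implicit function theorem, $t$ and $m$ extend holomorphically across $x_0$. So $h$ is real-analytic at $x_0$.

From now on, let $x_0=k$ be a positive integer and put $\zeta=z-k$. We have shown that
$$L(z,t)=L_{\rm reg}(z,t)+\int_i^{i\infty}e^{s\zeta}E_k(s,t)\frac{ds}s, \tag{22}$$
with $L_{\rm reg}$ holomorphic near $(k,t_0)$.

### Step 2: two continuations around $k$

Write $\arg t_0=-\beta\omega$ with $0<\omega<\pi$. Choose $\epsilon>0$ such that
$$2\epsilon<\min(\omega,\pi-\omega),\qquad\frac\pi2+2\epsilon<\frac\pi{1+\beta}.$$
Put $\vartheta_\pm=\omega\pm(\pi/2+2\epsilon)$. Then $-\pi/2<\vartheta_-<\pi/2<\vartheta_+<3\pi/2$.

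For $\vartheta_-\le\arg s\le\vartheta_+$ we have $|\arg(t_0s^\beta)|\le\beta(\pi/2+2\epsilon)<\pi/2$. By (8),
$$|E_k(s,t)|\le Ce^{-c|s|^\beta}$$
in this sector, for $|s|\ge1$ and $t$ in a small disc $V$ centered at $t_0$.

Define $L_\pm$ by replacing the contour in (22) with the unit-circle arc from $i$ to $e^{i\vartheta_\pm}$, followed by the ray in direction $\vartheta_\pm$. The function $L_\pm$ is holomorphic for $t\in V$ and small $\zeta$ in the half-plane
$$\mathbb H_\pm=\{\zeta:\operatorname{Re}(e^{i\vartheta_\pm}\zeta)<0\}.$$
Both half-planes meet $\mathbb C^+$, and both contain the ray $\arg\zeta=-\omega$.

By Cauchy's theorem, $L_\pm=L$ for small $\zeta\in\mathbb H_\pm\cap\mathbb C^+$ and for $\zeta=0$. By dominated convergence, $L_\pm(z,\cdot)\to L(k,\cdot)$ uniformly on $V$ as $\zeta\to0$ in $\mathbb H_\pm$.

Shrink $V$. By (21) and Cauchy's estimates, the maps $\partial_tL_\pm(z,\cdot)$ are then uniformly bi-Lipschitz on $V$ for small $\zeta\in\mathbb H_\pm$. By Hurwitz's theorem each has exactly one zero $t_\pm(z)\in V$. These zeros are holomorphic in $z$, tend to $t_0$ as $\zeta\to0$, and equal $t(z)$ when $z\in\mathbb C^+$.

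Suppose now that $h$ is real-analytic at $k$. Deforming the contour in the Stieltjes integral extends $m$ holomorphically from $\mathbb C^+$ to a disc around $k$. Its primitive $L(z,t(z))$ extends too. By the identity theorem, both functions $L_\pm(z,t_\pm(z))$ agree with this extension on their half-discs. Hence
$$L_+(z,t_+(z))=L_-(z,t_-(z))\qquad\text{for }\zeta=re^{-i\omega},\ r>0\text{ small}.$$

Put $D=L_+-L_-$. On this ray, Taylor's formula at the critical point $t_+$ gives
$$D(z,t_-)=L_+(z,t_-)-L_+(z,t_+)=O(|t_--t_+|^2).$$
The bi-Lipschitz property gives $|t_--t_+|\le C|\partial_tL_+(z,t_-)|=C|\partial_tD(z,t_-)|$. Therefore
$$|D(z,t_-(z))|\le C\,|\partial_tD(z,t_-(z))|^2. \tag{23}$$

### Step 3: a saddle-point estimate contradicts (23)

The function $D$ is the integral of $e^{s\zeta}E_k(s,t)\,ds/s$ along a contour from $\infty e^{i\vartheta_-}$ to $\infty e^{i\vartheta_+}$. Take $\zeta=re^{-i\omega}$ and $t=t_-(z)$. Put
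$$s_*=(\beta c_0t/\zeta)^{1/(1-\beta)},\qquad N=s_*\zeta=\beta c_0ts_*^\beta,\qquad\Lambda(\sigma)=\sigma-\sigma^\beta/\beta .$$
As $r\downarrow0$, we have $|s_*|\to\infty$, $\arg s_*\to\omega$, $|N|\to\infty$ and $\arg N\to0$.

Let $\chi=\pi/2+\epsilon$. Let $\mathcal C$ consist of the arc $\{e^{i\theta}:|\theta|\le\chi\}$ and the two rays $e^{\pm i\chi}[1,\infty)$. For small $r$ we may deform the contour of $D$ to $s_*\mathcal C$, because $\operatorname{Re}(s\zeta)\le0$ between the old and new rays. By (8), uniformly for $\sigma\in\mathcal C$,
$$e^{s_*\sigma\zeta}E_k(s_*\sigma,t)=\frac{(c_1t)^k}{k!}(s_*\sigma)^{-k\beta}e^{N\Lambda(\sigma)}(1+o(1)).$$

We have $\Lambda(1)=1-1/\beta<0$, $\Lambda'(1)=0$ and $\Lambda''(1)=1-\beta$. Moreover, $\operatorname{Re}\Lambda$ strictly decreases along $\mathcal C$ away from $1$:

- On the arc, its derivative is $\sin\beta\theta-\sin\theta$, which is negative for $0<\theta<\pi/(1+\beta)$.
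- On the rays, it equals $|\sigma|\cos\chi-|\sigma|^\beta\cos(\beta\chi)/\beta$, where $\cos\chi<0<\cos\beta\chi$.

It follows that on $\mathcal C$
$$\operatorname{Re}(\Lambda(1)-\Lambda(\sigma))\asymp|\Lambda(1)-\Lambda(\sigma)|\asymp\min(|\sigma-1|^2,|\sigma-1|).$$
Since $\arg N\to0$, for small $r$ we get
$$|e^{N(\Lambda(\sigma)-\Lambda(1))}|\le\exp\big(-c|N|\min(|\sigma-1|^2,|\sigma-1|)\big).$$
Rescaling the arc by $|N|^{-1/2}$ and using dominated convergence gives
$$D=\frac{(c_1t)^k}{k!}\,s_*^{-k\beta}\,e^{N\Lambda(1)}\,i\sqrt{\frac{2\pi}{(1-\beta)|N|}}\;(1+o(1)).$$
So $D\ne0$, and $D$ is exponentially small in $|N|$.

Finally, $\partial_tE_k=(k/t-\Phi_0)E_k$ and $|\Phi_0(s_*\sigma)|\le C|N||\sigma|^\beta$. The same bounds therefore give $|\partial_tD|\le C|N||D|$. Then (23) yields $1\le C|N|^2|D|\to0$, a contradiction. Hence $h$ is not real-analytic at $k$. ∎

## 7. Proof of Theorem 2(d)

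For $\tau>0$, let $f_\tau$ be the bounded continuous density of $T_\tau$.

### Step 1: comparison with $f_\tau$

Two integrations by parts give, as $x\to\infty$ and uniformly for $t$ in a small disc around $\gamma$,
$$M(x,t)=-\frac1x+O(x^{-2}),\qquad\Psi(x,t)=1-\frac\beta x+O(x^{-2}).$$
The leading terms do not depend on $t$. By Cauchy's estimates, $\partial_tM$ and $\partial_t\Psi$ are therefore $O(x^{-2})$ on a smaller disc.

Lemma 4 gives $t(x)\to\gamma$. Then (3) gives
$$\tau:=\operatorname{Re}t(x)=\gamma\big(1+\beta/x+O(x^{-2})\big). \tag{24}$$

Let $z\to x$ in (14) with $t=\tau$. This gives $\operatorname{Im}M(x,\tau)=\pi f_\tau(x)$. By dominated convergence it also gives
$$\operatorname{Im}\Psi(x,\tau)=\sin(\pi\beta)\int_0^1\Big(\frac{1-v}v\Big)^\beta f_\tau(x-v)\,dv\le\pi\int_0^1f_\tau(x-v)\,v\rho(dv)=\frac{\pi x}\tau f_\tau(x).$$
The last equality follows by differentiating the Laplace transform (12) in $s$.

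Since $t(x)=\gamma/\Psi(x,t(x))$,
$$|\operatorname{Im}t(x)|\le C\operatorname{Im}\Psi(x,t(x))\le C\operatorname{Im}\Psi(x,\tau)+Cx^{-2}|\operatorname{Im}t(x)| .$$
Thus $|\operatorname{Im}t(x)|\le Cxf_\tau(x)$ for large $x$. Consequently,
$$\gamma h(x)=f_\tau(x)+O\big(x^{-2}|\operatorname{Im}t(x)|\big)=f_\tau(x)\big(1+O(1/x)\big). \tag{25}$$

### Step 2: a local limit estimate

As $\lambda\to\infty$, the endpoint $v=1$ dominates the integrals defining $\kappa$ and its derivatives. Hence
$$\kappa^{(j)}(\lambda)\sim e^\lambda\lambda^{-\beta}/\Gamma(1-\beta),\qquad j=0,1,2,3. \tag{26}$$
Take $\lambda=\lambda_x$. Fourier inversion for the exponentially tilted law gives
$$f_\tau(x)=\frac{e^{\tau\kappa(\lambda)-\lambda x}}{2\pi}\int_{\mathbb R}e^{R(u)}du,\qquad R(u)=\tau\big(\kappa(\lambda+iu)-\kappa(\lambda)\big)-iux .$$

By (24) and (26), $\tau\kappa'(\lambda)=x+O(1)$, $\tau\kappa''(\lambda)\sim x$ and $\tau\kappa'''(\lambda)=O(x)$. Taylor's formula gives $R(u/\sqrt x)\to-u^2/2$ for fixed $u$. To dominate the integrand, write
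$$-\operatorname{Re}R(u)=\tau\int_0^1(1-\cos uv)e^{\lambda v}\rho(dv).$$

For $|u|\le1$, this is at least $cu^2\tau\kappa''(\lambda)\ge cxu^2$. For $|u|\ge1$, it is at least
$$\tau\operatorname{Re}\phi(|u|)+\tau(e^{\lambda/2}-1)\int_{1/2}^1(1-\cos uv)\rho(dv)\ge c|u|^\beta+c\sqrt x .$$
Here we used (13) and $e^\lambda\ge\kappa'(\lambda)=x/\gamma$. The last integral is bounded below on $|u|\ge1$ by positivity, continuity and the Riemann–Lebesgue lemma.

It follows that $\int e^{R(u)}du\sim\sqrt{2\pi/x}$. By (24) and (26), $(\tau-\gamma)\kappa(\lambda)\to\beta$. With (25), we obtain
$$\gamma h(x)\sim\frac{e^{\beta}}{\sqrt{2\pi x}}\,e^{\gamma\kappa(\lambda_x)-x\lambda_x}.$$

Finally, (26) gives $\gamma\kappa(\lambda_x)\sim x$ and
$$\lambda_x=\log x+\beta\log\log x+\log\frac{\Gamma(1-\beta)}\gamma+o(1).$$
This yields the expansion of $\log h(x)$ and completes the proof of Theorem 2. ∎
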